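\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\chr}{char}
\newcommand{\relstar}{\stackrel{*}{\sim}}
\newcommand{\relstarplus}{\stackrel{*+}{\sim}}
\newcommand{\relpsi}{\stackrel{\psi}{\sim}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Six-dimensional nilpotent Lie algebras\\
via quadratic algebras and binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Cical\`o, de Graaf and
Schneider, of the nilpotent Lie algebras of dimension~6 over any field. Two of
the parametric families are classified by a 2-dimensional commutative algebra,
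and two others by a symmetric bilinear form on a plane. Both invariants are read
off from the bracket in the same way in every characteristic. The proof uses only
the Jacobi identity and linear algebra. It needs no cohomology, no automorphism
groups, and no classification in smaller dimensions.
\end{abstract}

\section{Introduction}

Lists of 6-dimensional nilpotent Lie algebras have been compiled since Umlauf's
thesis of 1891 (\cite{umlauf}). Morozov (\cite{morozov}) dealt with
characteristic~0, Gong (\cite{gong}) with algebraically closed fields and the real
field, and Schneider (\cite{sch}) with some small finite fields. De Graaf
(\cite{dg}) settled all fields of characteristic different from~2, and Bazzoni and
Mu\~noz (\cite{bm}) found another proof for those fields. Cical\`o, de Graaf and
Schneider (\cite{cgs}) then removed the last restriction on the field. The aim of
this paper is to prove their theorem by a short and elementary argument.

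The answer over a field $\F$ involves three cardinal numbers. Write
$\alpha\relstar\beta$ if $\alpha=\gamma^2\beta$ for some $\gamma\in\F^*$, and let
$s$ be the number of classes of $\relstar$ in $\F^*$. When $\chr\F=2$, write
$\alpha\relstarplus\beta$ if $\alpha=\gamma^2\beta+\delta^2$ for some
$\gamma\in\F^*$ and $\delta\in\F$, and write $\alpha\relpsi\beta$ if
$\alpha=\beta+\delta+\delta^2$ for some $\delta\in\F$. Let $t$ and $u$ count the
classes of $\relstarplus$ and $\relpsi$ in $\F$, respectively.

\begin{thm}[\cite{cgs}]\label{main}
Up to isomorphism, there are $26+4s$ nilpotent Lie algebras of dimension~$6$ over
$\F$ if $\chr\F\neq2$, and $26+2s+4t+2u$ if $\chr\F=2$.
\end{thm}

We also recover the list of representatives in~\cite{cgs}; see
Theorem~\ref{classif}. The proof in~\cite{cgs}, the only one known to us that
covers all fields, follows the method of Skjelbred and Sund (\cite{ss}). It starts
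from the nilpotent Lie algebras of dimension at most~5, together with their
automorphism groups and second cohomology spaces. Nine of these algebras require
separate orbit calculations, and in two of them the orbits are distinguished
through an auxiliary quadratic form, using the Arf invariant in characteristic~2.

None of these ingredients is needed here. We sort the algebras by the dimensions
of their lower central factors, and attach to the four main cases either a
2-dimensional commutative algebra or a binary symmetric bilinear form. A basis
suited to this object gives the multiplication table, and since the object is
canonical, it settles the isomorphism question at the same time. If $q$ counts the
2-dimensional commutative unital algebras up to isomorphism, and $p$ counts the
non-singular binary symmetric forms up to similarity, then the two numbers in
Theorem~\ref{main} appear as
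\begin{equation}\label{count}
24+2p+2q\qquad\text{and}\qquad 24+2p+2q+2t.
\end{equation}
All dependence on the characteristic comes from three short lemmas of linear
algebra and one formula, namely~\eqref{last}.

Several ideas are borrowed. The division by lower central factors is used, in dual
form, in~\cite{bm}, which is the closest earlier work. Our treatment of the easy
types $(5,1)$, $(3,3)$ and $(4,1,1)$, and of the singular case of type $(4,2)$, is
essentially the one given there. The endomorphism of a plane that we use in type
$(3,1,2)$ also occurs in~\cite{bm}, where it is analysed through its eigenvalues.
We keep only the algebra that it generates, so that field extensions and
separability play no role. Replacing a pair of alternating forms by an operator is
classical (for pairs over any field see~\cite{scharlau}), and Heisenberg algebras
over quadratic extensions or the dual numbers appear in~\cite{gs} and~\cite{mr}.
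Lemma~\ref{radical} and the generators that it provides are modelled on
Blackburn's work on $p$-groups (\cite{blackburn}). Finally, the symmetric forms
are implicit in the transformation formulas of~\cite{cgs}.

The paper is organized as follows. Section~\ref{method} determines the possible
lower central factors. Section~\ref{list} states the classification and deduces
Theorem~\ref{main} from it. Section~\ref{linalg} contains the linear algebra, and
Section~\ref{calc} proves the classification.

\section{An outline of the method}\label{method}

Let $L$ be a finite-dimensional nilpotent Lie algebra over $\F$, with lower
central series $L^1=L$, $L^{i+1}=[L,L^i]$. Recall that
$[L^i,L^j]\subseteq L^{i+j}$. Put $d_i=\dim L^i/L^{i+1}$. The sequence
$(d_1,d_2,\ldots)$, with the final zeros omitted, is the \emph{type} of $L$.
Isomorphic algebras have the same type, so we may classify one type at a time. The
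following lemma limits the types and supplies convenient generators.

\begin{lem}\label{radical}
Suppose that $d_2=1$ and $L^3\neq0$, and let
$R=\{r\in L\mid [r,L]\subseteq L^3\}$.
\begin{enumerate}
\item[(i)] We have $[R,L^i]\subseteq L^{i+2}$ for all $i\geq1$. If
$[x,y]\notin L^3$, then $L=\langle x,y\rangle\oplus R$ and
\begin{equation}\label{span}
L^{i+1}=[x,L^i]+[y,L^i]+L^{i+2}.
\end{equation}
In particular $d_3\leq2$.
\item[(ii)] If $d_3=1$, then there are $x,y\in L$ with $[x,y]\notin L^3$ and
$[y,L^2]\subseteq L^4$. For any such pair, the elements
\[e_2=[x,y],\qquad e_3=[x,e_2],\qquad e_4=[x,e_3]\]
satisfy $L^i=\F e_i+L^{i+1}$ for $i=2,3,4$, and $[y,e_3]=[x,[y,e_2]]\in L^5$.
In particular $d_4\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first assertion follows by induction from
$[R,[L,L^i]]\subseteq[[R,L],L^i]+[L,[R,L^i]]$. Modulo $L^3$, the bracket is an
alternating form on $L$ with radical $R$. Write $L=\langle x,y\rangle\oplus P$,
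where $P$ is the orthogonal complement of $\langle x,y\rangle$. For $r\in P$ we
have
\[[r,[x,y]]=[[r,x],y]+[x,[r,y]]\in L^4,\]
and so $[P,L^2]\subseteq L^4$. Suppose that $[r,r']\notin L^3$ for some
$r,r'\in P$. Exchanging the roles of the pairs $x,y$ and $r,r'$ shows that
$[x,L^2]$ and $[y,L^2]$ lie in $L^4$ as well. Then $L^3=L^4$, which is impossible.
Hence $P=R$, and~\eqref{span} follows.

(ii) Take $x,y$ as in~(i). The map $v\mapsto[v,[x,y]]$ from $\langle x,y\rangle$
to $L^3/L^4$ has a non-zero kernel, and we change the basis of this plane so that
$y$ lies in the kernel. This gives the required pair. For any such pair, the
Jacobi identity gives $[x,[y,e_2]]-[y,e_3]=[e_2,e_2]=0$, so $[y,e_3]\in L^5$. Now
apply~\eqref{span} with $i=2$ and $i=3$.
\end{proof}

A pair $x,y$ as in~(ii) will be called \emph{adapted}.

Let $\dim L=6$, and note that $d_2\leq d_1(d_1-1)/2$. If $L^3=0$, then the type is
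$(6)$, $(5,1)$, $(4,2)$ or $(3,3)$. If $L^3\neq0$ and $d_2\geq2$, then $d_1\geq3$
and the type is $(3,2,1)$. In all other cases Lemma~\ref{radical} applies. It
leaves the types $(3,1,2)$ and $(2,1,2,1)$ when $d_3=2$, and the types $(4,1,1)$,
$(3,1,1,1)$ and $(2,1,1,1,1)$ when $d_3=1$.

\section{The list of the Lie algebras}\label{list}

In the tables below, a bracket of basis vectors is zero unless it is listed or
follows by antisymmetry. As in~\cite{cgs}, $X/(\sim)$ stands for a set of
representatives of the classes of a relation $\sim$ on $X$.

\subsection*{Algebras with a 1-dimensional derived subalgebra}

For $\alpha\in\{0,1\}$ let
$E(\alpha)=\langle x_1,\ldots,x_6\mid[x_1,x_2]=x_6,\ [x_3,x_4]=\alpha x_6\rangle$.

\subsection*{Algebras defined by a quadratic algebra}

A \emph{quadratic algebra} is a 2-dimensional commutative associative
$\F$-algebra with identity. Every non-scalar element $\theta$ generates it, and we
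denote the algebra by $K(\mu,\eps)$ if $\theta^2=\eps+\mu\theta$. For
$\delta\in\{0,1\}$ let
\[H_\delta(\mu,\eps)=\langle x,y,e,z,m,n\mid [x,y]=\delta e,\ [x,e]=m,\
[x,z]=[y,e]=n,\ [y,z]=\eps m+\mu n\rangle.\]
If each of the pairs $(x,y)$, $(e,z)$, $(m,n)$ is identified with $(1,\theta)$,
then the bracket between the first two planes is the multiplication of
$K(\mu,\eps)$. Put
\[\mathcal K=\begin{cases}
\{(0,\eps)\mid\eps\in\F/(\relstar)\}&\text{if }\chr\F\neq2,\\
\{(0,\eps)\mid\eps\in\F/(\relstarplus)\}\cup\{(1,\eps)\mid\eps\in\F/(\relpsi)\}
&\text{if }\chr\F=2,
\end{cases}\]
and let $q=|\mathcal K|$.

\subsection*{Algebras defined by a symmetric form}

Let $B$ be a symmetric bilinear form and $\lambda$ a linear form on the plane
$U=\langle x,y\rangle$, and let $v\mapsto\bar v$ be a linear bijection onto a
second plane. The algebra $S(B,\lambda,c)$ has basis $x,y,z,\bar x,\bar y,w$ and
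brackets
\[[x,y]=c,\qquad [v,z]=\bar v,\qquad [v',\bar v]=B(v',v)w,\qquad
[z,\bar v]=\lambda(v)w\qquad(v,v'\in U).\]
Here either $c\in\F w$, or else $c=z$ and $\lambda=0$. Define $y^*$ by $y^*(x)=0$
and $y^*(y)=1$, and let $B_\eps$ and $B_{\rm alt}$ have the Gram matrices
$\left(\begin{smallmatrix}1&0\\0&\eps\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let $\mathcal B$
consist of the forms $B_\eps$ with $\eps\in\F^*/(\relstar)$, together with
$B_{\rm alt}$ if $\chr\F=2$, and let $p=|\mathcal B|$.

\subsection*{Algebras with an adapted pair}

In the next four tables the brackets $[x,y]=e_2$ and $[x,e_2]=e_3$ are understood,
and so is $[x,e_3]=e_4$ in the last three.
\begin{align*}
C_3(\alpha,\beta)&=\langle x,y,z,z',e_2,e_3\mid [z,y]=\alpha e_3,\
[z,z']=\beta e_3\rangle,\\
C_4(\alpha,\beta,\gamma)&=\langle x,y,z,e_2,e_3,e_4\mid [y,e_2]=\alpha e_4,\
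[z,y]=\beta e_3+\gamma e_4,\ [z,e_2]=\beta e_4\rangle,\\
C_5(\alpha,\beta)&=\langle x,y,e_2,e_3,e_4,e_5\mid [y,e_2]=\alpha e_4+\beta e_5,\
[y,e_3]=\alpha e_5,\ [x,e_4]=e_5\rangle,\\
N(\alpha,\beta)&=\langle x,y,e_2,e_3,e_4,e_5\mid [y,e_2]=\alpha e_4+\beta e_5,\
[y,e_4]=[e_3,e_2]=e_5\rangle.
\end{align*}

All the tables of this section define Lie algebras. Indeed, on three distinct
basis vectors the Jacobi identity can have a non-zero term only in the following
cases. On $x,y,z$ it says that $B$ is symmetric in $S$, and that
$[z,e_2]=[x,[z,y]]$ in $C_4$. On $x,y,e_2$ and on $x,y,e_3$ in $C_5$ and $N$ it
says that $[y,e_3]=[x,[y,e_2]]$ and $[y,e_4]=[e_3,e_2]$. Each of these conditions
holds. The types stated below can be read directly from the tables.

\begin{thm}\label{classif}
Every nilpotent Lie algebra of dimension~$6$ over $\F$ is isomorphic to exactly
one of the algebras in the second column of the following table.
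\end{thm}

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcl}
\hline
Type & Algebras & Number & Names in~\cite{cgs}\\
\hline
$(6)$ & abelian & 1 & $L_{6,1}$\\
$(5,1)$ & $E(0)$, $E(1)$ & 2 & $L_{6,2}$, $L_{6,4}$\\
$(3,3)$ & $S(0,0,w)$ & 1 & $L_{6,26}$\\
\hline
$(4,2)$ & $S(0,0,0)$ & 1 & $L_{6,8}$\\
 & $H_0(\mu,\eps)$ with $(\mu,\eps)\in\mathcal K$ & $q$ &
   $L_{6,22}(\eps)$, $L^{(2)}_{6,7}(\eps)$\\
$(3,1,2)$ & $S(0,0,z)$ & 1 & $L_{6,9}$\\
 & $H_1(\mu,\eps)$ with $(\mu,\eps)\in\mathcal K$ & $q$ &
   $L_{6,24}(\eps)$, $L^{(2)}_{6,8}(\eps)$\\
\hline
$(2,1,2,1)$ & $S(B_0,0,z)$ & 1 & $L_{6,28}$\\
 & $S(B,0,z)$ with $B\in\mathcal B$ & $p$ & $L_{6,21}(\eps)$, $L^{(2)}_{6,6}$\\
$(3,2,1)$ & $S(0,y^*,0)$, $S(0,y^*,w)$ & 2 & $L_{6,25}$, $L_{6,23}$\\
 & $S(B_0,0,0)$, $S(B_0,y^*,0)$ & 2 & $L_{6,27}$, $L_{6,20}$\\
 & $S(B,0,0)$ with $B\in\mathcal B$ & $p$ & $L_{6,19}(\eps)$, $L^{(2)}_{6,5}$\\
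\hline
$(4,1,1)$ & $C_3(0,0)$, $C_3(1,0)$, $C_3(0,1)$ & 3 &
   $L_{6,3}$, $L_{6,5}$, $L_{6,10}$\\
$(3,1,1,1)$ & $C_4(0,0,0)$, $C_4(1,0,0)$ & 2 & $L_{6,7}$, $L_{6,6}$\\
 & $C_4(0,0,1)$, $C_4(1,0,1)$, $C_4(0,1,0)$ & 3 &
   $L_{6,12}$, $L_{6,11}$, $L_{6,13}$\\
 & if $\chr\F=2$: $C_4(0,1,1)$ & 1 & $L^{(2)}_{6,1}$\\
$(2,1,1,1,1)$ & $C_5(0,0)$, $C_5(0,1)$, $C_5(1,0)$ & 3 &
   $L_{6,18}$, $L_{6,17}$, $L_{6,15}$\\
 & if $\chr\F=2$: $C_5(1,1)$ & 1 & $L^{(2)}_{6,2}$\\
 & if $\chr\F\neq2$: $N(0,0)$, $N(1,0)$ & 2 & $L_{6,16}$, $L_{6,14}$\\
 & if $\chr\F=2$: $N(0,\eps)$, $N(1,\eps)$ with $\eps\in\F/(\relstarplus)$ & $2t$ &
   $L^{(2)}_{6,4}(\eps)$, $L^{(2)}_{6,3}(\eps)$\\
\hline
\end{tabular}
\end{center}

Theorem~\ref{classif} is proved in Section~\ref{calc}. To deduce
Theorem~\ref{main}, add up the third column. The rows with no condition on the
characteristic contribute $22+2p+2q$, and the other rows bring the total to the
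numbers in~\eqref{count}. If $\chr\F\neq2$, then $p=s$ and $q=s+1$, which gives
$26+4s$. If $\chr\F=2$, then $p=s+1$ and $q=t+u$, which gives $26+2s+4t+2u$.

The last column is not used in the proof. To check it, make the following
substitutions in the tables of~\cite{cgs}, whose bases are $x_1,\ldots,x_6$. For
$(x,y,e,z)$ take $(x_1,-x_4,x_3,x_2+\mu x_3)$ to obtain $H_0$, and
$(x_2,x_1+\mu x_2,-x_3,-x_4)$ to obtain $H_1$. To obtain the algebras $S$, take
for $(x,y,z)$ the triple $(x_2,-x_3,-x_1)$ in $L_{6,8}$, $L_{6,20}$ and
$L^{(2)}_{6,5}$; the triple $(x_2,x_3,\eps^{-1}x_3-x_1)$ in $L_{6,19}(\eps)$; the
triple $(x_4,x_2,x_1)$ in $L_{6,23}$ and $L_{6,25}$; the triple $(x_1,x_4,x_2)$ in
$L_{6,27}$; and $(x_1,x_2,x_3)$ otherwise. The remaining tables agree with ours up
to the names and signs of the basis vectors.

\section{Quadratic algebras, forms and operators}\label{linalg}

\begin{lem}\label{quad}
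Every quadratic algebra is isomorphic to $K(\mu,\eps)$ for exactly one
$(\mu,\eps)\in\mathcal K$.
\end{lem}

\begin{proof}
The generators of $K(\mu,\eps)$ are the elements $\gamma\theta+\delta$ with
$\gamma\neq0$, and passing to such a generator replaces $(\mu,\eps)$ by
\[(\gamma\mu+2\delta,\ \gamma^2\eps-\gamma\delta\mu-\delta^2).\]
If $\chr\F\neq2$, we can reach $\mu=0$. This value is kept exactly when
$\delta=0$, so $\eps$ then ranges over a class of $\relstar$. If $\chr\F=2$, the
vanishing of $\mu$ does not depend on the generator. When $\mu=0$, the parameter
$\eps$ ranges over a class of $\relstarplus$. Otherwise we can reach $\mu=1$. This
value is kept exactly when $\gamma=1$, so $\eps$ then ranges over a class of
$\relpsi$.
\end{proof}

Two bilinear forms are \emph{similar} if they differ by a change of basis and a
non-zero scalar factor.

\begin{lem}\label{sym}
Every non-zero symmetric bilinear form on a plane is similar to exactly one member
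of $\{B_0\}\cup\mathcal B$.
\end{lem}

\begin{proof}
If $B(x,x)\neq0$ for some $x$, divide $B$ by this value and choose $y\neq0$
orthogonal to $x$ to obtain some $B_\eps$. A similarity multiplies the determinant
by a non-zero square, and rescaling $y$ multiplies $\eps$ by any non-zero square.
So $B_\eps$ and $B_\nu$ are similar exactly when $\eps\relstar\nu$. If instead $B$
is alternating, then $\chr\F=2$ and $B$ is a multiple of $B_{\rm alt}$.
\end{proof}

\begin{lem}\label{pencil}
Let $\Omega$ be a $2$-dimensional space of alternating forms on a $4$-dimensional
space $V$, and let $\omega\in\Omega$ be non-singular. Then
\[K=\{k\in\End V\mid\omega(k\,\cdot\,,\cdot)\in\Omega\}\]
is a quadratic algebra and does not depend on the choice of $\omega$. Moreover
$\omega'(kv,v)=0$ for all $\omega'\in\Omega$, $k\in K$ and $v\in V$.
\end{lem}

\begin{proof}
As $\omega$ is non-singular, the space $K$ has a basis $1,\theta$. Polarizing
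$\omega(\theta v,v)=0$ gives $\omega(\theta v,v')=\omega(v,\theta v')$. Hence
$\omega(\theta^iv,\theta^jv)$ equals $\omega(v_1,v_1)$ or $\omega(\theta v_1,v_1)$,
where $v_1=\theta^{\lfloor(i+j)/2\rfloor}v$, and so it is zero. Thus every
$\theta$-cyclic subspace is totally isotropic and has dimension at most~2. The
degree of the minimal polynomial of an operator is the largest dimension of a
cyclic subspace. Therefore $\theta^2\in K$, and $K$ is a quadratic algebra.

Write $\omega'=\omega(l\,\cdot\,,\cdot)$ with $l\in K$. Since $lk\in K$, we have
$\omega'(kv,v)=0$. If $\omega'$ is non-singular, then $l$ is invertible and the
algebra defined by $\omega'$ is $l^{-1}K=K$.
\end{proof}

\begin{lem}\label{square}
Let $T$ be a linear operator with $T^4=0$ and $T^3\neq0$, and let
$P=T^2+\gamma T^3$.
\begin{enumerate}
\item[(i)] If $\chr\F\neq2$, then $T_1=T+(\gamma/2)P$ satisfies $T_1^2=P$,
$T_1^3=T^3$ and $T_1^4=0$.
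\item[(ii)] If $\chr\F=2$, then the space $\langle T,P\rangle$ is closed under
squaring if and only if $\gamma=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts follow from $(\xi T+\eta P)^2=\xi^2T^2+2\xi\eta T^3$ and the linear
independence of $T,T^2,T^3$.
\end{proof}

\section{The determination of the algebras of each type}\label{calc}

We now prove Theorem~\ref{classif}. In each subsection $L$ is a nilpotent Lie
algebra of the type in the heading.

\subsection*{Types $(6)$, $(5,1)$ and $(3,3)$}

In type $(6)$ the algebra is abelian. In type $(5,1)$ the bracket is an
alternating form on $L/L^2$, and such a form is classified by its rank. The rank
is 2 or~4, giving $E(0)$ and $E(1)$. In type $(3,3)$ the three brackets of three
generators form a basis of $L^2$, so $L\cong S(0,0,w)$.

\subsection*{Type $(4,2)$}

Put $V=L/L^2$. Composing the bracket $V\times V\to L^2$ with the linear forms on
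$L^2$ gives a 2-dimensional space $\Omega$ of alternating forms on $V$, and this
space determines $L$.

Suppose that all members of $\Omega$ are singular. Then $\Omega$ has a basis
$f_1\wedge f_2$, $f_3\wedge f_4$ with $f_i\in V^*$. As the sum of these two forms
is singular, the distinct planes $\langle f_1,f_2\rangle$ and
$\langle f_3,f_4\rangle$ share a line. So
$\Omega=\langle g_1\wedge g_3,\,g_2\wedge g_3\rangle$ with independent $g_i$, and
$L\cong S(0,0,0)$.

Otherwise choose a non-singular $\omega\in\Omega$. The quadratic algebra $K$ of
Lemma~\ref{pencil} is an invariant of $L$. Let $\theta$ be any generator of $K$,
say with $\theta^2=\eps+\mu\theta$. By the same lemma $[\theta v,v]=0$, and hence
$[\theta v,v']=[v,\theta v']$, for all $v,v'\in V$. As $\theta$ is not a scalar,
there is $x\in V$ such that $x$ and $y=\theta x$ are independent. Choose $e\in V$
with $\omega(x,e)=0$ and $\omega(y,e)=1$, and put $z=\theta e$, $m=[x,e]$ and
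$n=[y,e]$. Then
\[[x,y]=[e,z]=0,\qquad[x,z]=n,\qquad[y,z]=[\theta^2x,e]=\eps m+\mu n.\]
The form $\omega$ pairs $x,y$ with $e,z$ by the invertible matrix
$\left(\begin{smallmatrix}0&1\\1&\mu\end{smallmatrix}\right)$, so $x,y,e,z$ is a
basis of $V$. The same matrix lists the values at $m,n$ of the linear forms on
$L^2$ that give $\omega$ and $\omega(\theta\,\cdot\,,\cdot)$, so $m,n$ is a basis
of $L^2$. Thus $L\cong H_0(\mu,\eps)$.

Conversely, in $H_0(\mu,\eps)$ the coefficient of $n$ in the bracket is a
non-singular form, and multiplication by $\theta$ on the three copies of
$K(\mu,\eps)$ satisfies $[\theta v,v']=\theta[v,v']$. So the invariant $K$ of this
algebra is $K(\mu,\eps)$. Lemma~\ref{quad} completes this case.

\subsection*{Type $(3,1,2)$}

By Lemma~\ref{radical}(i), $L^2$ has codimension~1 in $R$ and $[R,L^2]=0$, so $R$
is abelian. Put $U=L/R$ and fix $e\in L^2\setminus L^3$. By~\eqref{span}, the map
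$v\mapsto[v,e]$ is a bijection from $U$ to $L^3$. Each $r\in R$ therefore defines
an operator $\theta_r\in\End U$ by
\[[v,r]=[\theta_rv,e]\qquad(v\in U).\]
The elements of $L^2$ give the scalars. So $K=\{\theta_r\mid r\in R\}$ is spanned
by 1 and one more operator, and it is an algebra by the Cayley--Hamilton theorem.
Another choice of $e$ multiplies all the $\theta_r$ by the same non-zero scalar,
so $K$ is an invariant of $L$.

If $K=\F$, then some $w\in R\setminus L^2$ is central. Taking $x,y$ independent
modulo $R$ and $z=[x,y]$, we find that $L\cong S(0,0,z)$. Otherwise let $\theta$
be any generator of $K$, say with $\theta^2=\eps+\mu\theta$. Choose $x,y\in L$
whose images in $U$ are independent and satisfy $y=\theta x$. Take $e=[x,y]$, and
then $z\in R$ with $\theta_z=\theta$. With $m=[x,e]$ and $n=[y,e]$ we obtain a
basis whose table is that of $H_1(\mu,\eps)$. Conversely, in $H_1(\mu,\eps)$ we
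have $\theta_zx=y$ and $\theta_zy=\eps x+\mu y$, so that $K\cong K(\mu,\eps)$.
Again Lemma~\ref{quad} completes the case.

\subsection*{Type $(2,1,2,1)$}

Choose generators $x,y$ and a vector $w$ spanning $L^4$, and put $z=[x,y]$ and
$\bar v=[v,z]$. Then $x,y,z,\bar x,\bar y,w$ is a basis of $L$. Define $B$ on
$\langle x,y\rangle$ by
\begin{equation}\label{form}
[v',[v,z]]=B(v',v)w.
\end{equation}
Since $[[x,y],z]=0$, the Jacobi identity shows that $B$ is symmetric. As
$[L^2,L^3]=0$, we have $L=S(B,0,z)$, and $B\neq0$ because $L^4\neq0$. The left
side of~\eqref{form} depends only on $v,v'$ modulo $L^2$ and on $z$ modulo $L^3$.
So $L$ determines $B$, as a form on $L/L^2$, up to a scalar. The basis of $L/L^2$
and the vector $w$ were arbitrary, so every form similar to $B$ occurs. Now apply
Lemma~\ref{sym}.

\subsection*{Type $(3,2,1)$}

The bracket $\Lambda^2(L/L^2)\to L^2/L^3$ has a 1-dimensional kernel. As
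$\dim L/L^2=3$, the kernel is spanned by a decomposable element $x\wedge y$. Put
$U=\langle x,y\rangle$. Then $M=U+L^2$ is the only hyperplane that contains $L^2$
and satisfies $[M,M]\subseteq L^3$. Choose $z\notin M$ and $w$ spanning $L^3$, and
put $\bar v=[v,z]$. Once more $x,y,z,\bar x,\bar y,w$ is a basis and
$[[x,y],z]=0$, so~\eqref{form} defines a symmetric form. Since $L^2$ is abelian,
\[L=S(B,\lambda,c)\quad\text{with }c\in\F w\text{ and }(B,\lambda)\neq(0,0).\]
As $[M,[M,M]]=0$ and $L^4=0$, the algebra $L$ determines $B$, as a form on
$M/L^2$, up to a scalar. By Lemma~\ref{sym} we may take $B$ to be a uniquely
determined member of $\{0,B_0\}\cup\mathcal B$.

Let $v\in U$. Adding $v$ to $z$ adds $B(v,\cdot)$ to $\lambda$ and keeps $B$ and
$c$. Adding $\bar v$ to $x$ or to $y$ adds $-B(y,v)w$ or $B(x,v)w$, respectively,
to $c$, and keeps $B$ and $\lambda$. (In both cases $\bar x$ and $\bar y$ change
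only by multiples of $w$.) So if $B\in\mathcal B$, we can make $\lambda=0$ and
$c=0$.

If $B=B_0$, we can make $\lambda(x)=0$ and $c=0$, and rescaling $y$ gives
$\lambda\in\{0,y^*\}$. The two algebras differ, since $L^2\setminus L^3$ contains
a central element exactly when $\lambda=0$. If $B=0$, then $\lambda=y^*$ in a
suitable basis of $U$, and rescaling $x$ gives $c\in\{0,w\}$. These two algebras
differ as well, since $M$ is abelian exactly when $c=0$.

\subsection*{Types $(4,1,1)$ and $(3,1,1,1)$}

Choose an adapted pair $x,y$. In both types $L^3=[x,L^2]$, so every element of $R$
can be altered by an element of $L^2$ to commute with $x$. Thus $R=Z\oplus L^2$
with $[x,Z]=0$, and $L=\langle x,y\rangle\oplus Z\oplus L^2$.

In type $(4,1,1)$ the space $Z$ is a plane, and both $y$ and $Z$ commute with
$L^2$. The only brackets still unknown are $[Z,y]$ and $[Z,Z]$, and they lie in
$\F e_3$. If $[Z,Z]=0$, a suitable basis of $Z$ gives $C_3(0,0)$ or $C_3(1,0)$.
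Otherwise the bracket on $Z$ is non-singular, so by adding an element of $Z$ to
$y$ we can make $[Z,y]=0$. This does not change $e_2$ or $e_3$, and gives
$C_3(0,1)$. The centers of the three algebras have dimensions 3, 2 and~1.

In type $(3,1,1,1)$ write $Z=\F z$, $[y,e_2]=\alpha e_4$ and
$[z,y]=\beta e_3+\gamma e_4$. Then $[z,e_2]=[x,[z,y]]=\beta e_4$, while $[y,e_3]$,
$[z,e_3]$ and $[e_2,e_3]$ lie in $L^5=0$. Hence $L=C_4(\alpha,\beta,\gamma)$.
Multiplying $x,y,z$ by $\xi,\eta,\zeta$ multiplies $\alpha,\beta,\gamma$ by
$\eta/\xi^2$, $\zeta/\xi^2$, $\zeta/\xi^3$. These three factors can be prescribed
freely in $\F^*$, so we may take $\alpha,\beta,\gamma\in\{0,1\}$. The value of
$\beta$ is an invariant, as $\beta=0$ means that $[R,L^2]=0$.

If $\beta=0$, then $\alpha=0$ exactly when the centralizer of $L^2$ has
dimension~5, and $\gamma=0$ exactly when the center has dimension~2. So these four
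algebras are distinct.

If $\beta=1$, replacing $y$ by $y-\alpha z$ makes $\alpha=0$. The centralizer of
$L^2$ is now the abelian ideal $A=\langle y,e_2,e_3,e_4\rangle$. On $A$, the
element $x$ acts as a single nilpotent Jordan block $T$, and $z$ acts as
$P=T^2+\gamma T^3$. If $\chr\F\neq2$, replace $x$ by $x+(\gamma/2)z$ and recompute
the $e_i$. By Lemma~\ref{square}(i) this gives $C_4(0,1,0)$. If $\chr\F=2$, then
Lemma~\ref{square}(ii) separates $\gamma=0$ from $\gamma=1$, because
$\langle T,P\rangle$ is the image of $L$ in $\End A$.

\subsection*{Type $(2,1,1,1,1)$}

For every adapted pair $x,y$, Lemma~\ref{radical}(ii) and the Jacobi identity give
\begin{equation}\label{fil}
[y,e_3]=[x,[y,e_2]]\in L^5,\qquad [y,e_4]=[x,[y,e_3]]-[e_2,e_3]=[e_3,e_2].
\end{equation}
Since $L^6=0$, it follows that $L^2$ is abelian if and only if $[y,e_4]=0$. Note
also that $M=\F y+L^2$ is independent of the pair, as it equals
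$\{v\in L\mid[v,L^2]\subseteq L^4\}$.

Suppose first that $L^2$ is abelian. Then $e_5=[x,e_4]$ spans $L^5$,
and~\eqref{fil} shows that $L=C_5(\alpha,\beta)$ for some $\alpha,\beta$.
Multiplying $x,y$ by $\xi,\eta$ multiplies $\alpha,\beta$ by $\eta/\xi^2$,
$\eta/\xi^3$, so we may take $\alpha,\beta\in\{0,1\}$. The dimension of $[M,M]$ is
0 in $C_5(0,0)$, is 1 in $C_5(0,1)$, and is 2 in $C_5(1,\beta)$. In the last case,
$x$ acts on $L^2$ as a single nilpotent Jordan block $T$, and $y$ acts as
$P=T^2+\beta T^3$. If $\chr\F\neq2$, replacing $x$ by $x+(\beta/2)y$ gives
$C_5(1,0)$ by Lemma~\ref{square}(i). If $\chr\F=2$, then Lemma~\ref{square}(ii),
applied to the image of $L$ in $\End L^2$, separates $\beta=0$ from $\beta=1$.

Suppose now that $L^2$ is not abelian, so that $[y,e_4]\neq0$. Adding a multiple
of $y$ to $x$, we can arrange that $[x,L^4]=0$. Call an adapted pair with this
property \emph{standard}. By~\eqref{fil}, each standard pair, with $e_5=[y,e_4]$,
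gives the table of some $N(\alpha,\beta)$. Conversely, the pair $x,y$ in the table
of $N(\alpha,\beta)$ is standard. It remains to see how $(\alpha,\beta)$ varies
with the standard pair.

The centralizer of $L^4$ is $\F x+L^2$, and $M=\F y+L^2$. So the standard pairs
are precisely those obtained from a given one by the following three steps, each
of which takes standard pairs to standard pairs. Primes denote the new basis
vectors, and $g$ is an element of $L^2$ with $g\equiv\rho e_2+\sigma e_3$ modulo
$L^4$.
\begin{enumerate}
\item[(a)] Multiply $x,y$ by $\xi,\eta\in\F^*$. Then $e_4'=\xi^3\eta e_4$,
$e_5'=\xi^3\eta^2e_5$ and $[y',e_2']=\xi\eta^2[y,e_2]$. So $(\alpha,\beta)$
becomes $(\alpha\eta/\xi^2,\beta/\xi^2)$.
\item[(b)] Add $g$ to $x$. Modulo $L^5$ we have $e_2'\equiv e_2-\rho\alpha e_4$
and $e_3'\equiv e_3$. Hence $e_4'=e_4-\rho e_5$, $e_5'=e_5$ and
$[y,e_2']=[y,e_2]-\rho\alpha e_5=\alpha e_4'+\beta e_5'$. So $(\alpha,\beta)$ does
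not change.
\item[(c)] Add $g$ to $y$. Then $e_2'=e_2+\rho e_3+\sigma e_4$, $e_4'=e_4$ and
$e_5'=e_5$, while
\[[y',e_2']=[y,e_2]+\sigma[y,e_4]+\sigma[e_3,e_2]+\rho^2[e_2,e_3]
=[y,e_2]+(2\sigma-\rho^2)e_5.\]
\end{enumerate}
Therefore $N(\alpha',\beta')\cong N(\alpha,\beta)$ if and only if
\begin{equation}\label{last}
\alpha'=\alpha\eta/\xi^2\quad\text{and}\quad\beta'=\beta/\xi^2+2\sigma-\rho^2
\qquad\text{for some }\xi,\eta\in\F^*\text{ and }\rho,\sigma\in\F.
\end{equation}
Thus $\alpha$ can be brought to exactly one of 0 and~1. Independently of this,
$\beta$ can be made zero if $\chr\F\neq2$, and it ranges over one class of
$\relstarplus$ if $\chr\F=2$. This completes the proof of Theorem~\ref{classif},
and with it the proof of Theorem~\ref{main}.\qed

\end{document}
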